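\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{A short proof of Coulson's theorem on the barely subcritical\\
directed configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson proved that the barely subcritical directed configuration model has, with high probability, no complex strongly connected component, and he found the limit law of the size of its $k$th largest component.
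We give a short elementary proof.
It rests on one inequality: the probability that the model contains a cycle is at most its expected number of loops.
The argument needs no separate assumption on the maximum degree, and it approximates the counts of cycles of all lengths at once by independent Poisson variables.
Coulson's conjecture on the joint law of the largest components follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The directed configuration model}

Let $\bd=(d_v^-,d_v^+)_{v\in[n]}$ be a sequence of pairs of non-negative integers with $\sum_v d_v^-=\sum_v d_v^+=m\ge1$.
Give each vertex $v$ a set of $d_v^-$ in-stubs and a set of $d_v^+$ out-stubs, and match the out-stubs to the in-stubs by a uniformly random bijection.
Reading each matched pair as a directed edge, we obtain the \emph{directed configuration model} $G(\bd)$.

All cycles in this paper are directed.
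A loop is a cycle of length $1$, and parallel edges are distinguished from one another.
By a \emph{component} we mean a strongly connected component, and we call it \emph{complex} if it has more edges than vertices.
Every other component is a cycle or a single vertex.
We write $\cC_k$ for the number of vertices in the $k$th largest component, with $\cC_k=0$ if there are fewer than $k$ components.

\begin{definition}
Put $w_v:=d_v^-d_v^+$ and
\[
 S:=\sum_{v} w_v,\qquad Q:=\frac Sm-1,\qquad R^{\pm}:=\frac1m\sum_{v} w_v(d_v^{\pm}-1).
\]
\end{definition}

In asymptotic statements $\bd$ depends on $n$, and $n\to\infty$.
Of the seven conditions on $\bd$ imposed by Coulson~\cite[Condition~1.2]{C}, we keep two.

\begin{condition}\label{cond}
No vertex has degrees $(0,0)$, and $R^-,R^+\ge\zeta$ for some constant $\zeta>0$.
\end{condition}

Our purpose is to give a simple proof of the main result of~\cite{C}, in the following form.

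\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond} and that $nQ^3(R^-R^+)^{-1}\to-\infty$.
\begin{enumerate}[i)]
 \item With high probability, $G(\bd)$ has no complex component.
 \item If $\omega_n\to\infty$, then with high probability $G(\bd)$ has no cycle of length at least $\omega_n/|Q|$.
 \item In the barely subcritical regime $Q\to0$, for each fixed $k\ge1$ and $\alpha>0$,
 \begin{equation}\label{eq:main}
  \bP\bigg(\cC_k\ge\frac{\alpha}{|Q|}\bigg)=1-\sum_{i=0}^{k-1}\frac{\xi_\alpha^i}{i!}e^{-\xi_\alpha}+o(1),
  \qquad\text{where }\ \xi_\alpha:=\int_\alpha^\infty\frac{e^{-x}}{x}\,dx.
 \end{equation}
\end{enumerate}
\end{theorem}

The assumption $Q\to0$ is implicit in~\cite{C}, where the proof uses a cutoff $g$ with $1/|Q|\ll g\ll1/Q^2$.
It is also necessary: if $|Q|\ge\alpha$ along a subsequence, then for $k=1$ the left side of~\eqref{eq:main} equals $1$ there.

We deduce Theorem~\ref{thm:main} from a bound that holds for every subcritical degree sequence.
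Let $X_j$ be the number of cycles of length $j$ in $G(\bd)$, let $X=(X_j)_{j\ge1}$, and let $\dtv$ denote total variation distance.

\begin{theorem}\label{thm:tv}
Let $\bd$ be any degree sequence with $Q<0$.
Let $Z=(Z_j)_{j\ge1}$ be independent Poisson variables with $\bE Z_j=(1+Q)^j/j$, and put
\[
 \gamma:=\frac{(1+R^-)(1+R^+)}{m|Q|^3},\qquad \delta:=2\gamma+2\gamma^{2/3}.
\]
Then $G(\bd)$ has a complex component with probability at most $\delta$, and $\dtv(X,Z)\le\delta$.
\end{theorem}

\subsection{Previous work}

For the binomial random digraph, the emergence of a giant component was established by Karp~\cite{K} and \L{}uczak~\cite{L}.
The analogue of Theorem~\ref{thm:main} in that model is due to \L{}uczak and Seierstad~\cite{LS}.
Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner~\cite{DPRRW} used generating functions to estimate the probability that a binomial digraph is acyclic, or has no complex component.

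For prescribed degrees, Cooper and Frieze~\cite{CF} located the phase transition at $Q=0$.
Cai and Perarnau~\cite{CP} weakened their hypotheses, and showed by counting cycles that $\cC_1$ is bounded in probability when $Q$ has a negative limit.
Donderwinkel and Xie~\cite{DX} treated the critical model with random degrees.

The only earlier proof of Theorem~\ref{thm:main} that we know is Coulson's.
It excludes long cycles by an exploration process, martingale concentration and optional stopping.
It excludes medium cycles and complex components by subgraph counts.
It then obtains~\eqref{eq:main} from the Chen--Stein method, using a switching coupling and an enumeration of strongly connected digraphs.

We use none of these steps.
For each family of disjoint cycles, we bound from \emph{below} the probability that these are precisely the cycles of $G(\bd)$.
The lower bounds have the Poisson form and add up to at least $1-\delta$.
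This determines the law of $X$ and leaves probability at most $\delta$ for everything else, so intersecting cycles never have to be counted.

The ingredients have classical antecedents.
Our key inequality, Lemma~\ref{lem:acyclic}, is proved by deleting edges at sources, as in topological sorting~\cite{Kahn}.
It is a relative of the following form of Cayley's formula: if $k$ of $n$ vertices each send an edge to an independent uniform vertex, then a cycle appears with probability $k/n$ (see~\cite{WLHH} for a proof by induction).
The law of $Z$ is the one used by Shepp and Lloyd~\cite{SL} for the cycle counts of a random permutation of geometric size.
The passage from pointwise lower bounds to total variation is the usual argument behind Scheff\'e's lemma.
No result from these sources is assumed below.

\subsection{Organization}

Section~\ref{sec:acyclic} proves the key inequality and applies it to a prescribed family of cycles.
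Summing over families in Section~\ref{sec:counting} gives Theorem~\ref{thm:tv}, from which we read off Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
Section~\ref{sec:concl} records two further consequences.

\section{Acyclicity Bounds}\label{sec:acyclic}

We use the fact that, conditional on containing a given partial matching, a uniform matching is uniform on the remaining stubs.
Note that $S/m$ is the expected number of loops in $G(\bd)$.

\begin{lemma}\label{lem:acyclic}
For every degree sequence $\bd$ with $m\ge1$,
\[
 \bP\big(G(\bd)\text{ contains a cycle}\big)\le \frac Sm.
\]
\end{lemma}

\begin{proof}
We use induction on $m$.
The bound is trivial if $S\ge m$.
It also holds if $S=0$, since every vertex on a cycle has $w_v\ge1$.
These cases cover $m=1$, so let $m\ge2$ and $S<m$.

As $\sum_v d_v^-d_v^+<\sum_v d_v^+$, some vertex $u$ has $d_u^-=0$ and $d_u^+>0$.
Reveal the partner of one out-stub of $u$.
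It belongs to the vertex $v$ with probability $d_v^-/m$.
The resulting edge lies on no cycle, because no edge enters $u$.
Deleting it leaves a configuration model with $m-1$ edges, in which $S$ has become $S-d_v^+$.
By induction, the probability of a cycle is at most
\[
 \sum_v\frac{d_v^-}{m}\cdot\frac{S-d_v^+}{m-1}=\frac{S-S/m}{m-1}=\frac Sm.\qedhere
\]
\end{proof}

From now on we assume $Q<0$ and write
\[
 q:=|Q|,\qquad \rho:=1-q=S/m,\qquad x_+:=\max(x,0).
\]
A \emph{cycle family} is a partial matching of out-stubs to in-stubs, possibly empty, whose edges form vertex-disjoint cycles.

\begin{lemma}\label{lem:family}
Let $F$ be a cycle family whose vertex set $U$ has size $h$, and put
$a:=\sum_{v\in U}(d_v^--1)$ and $b:=\sum_{v\in U}(d_v^+-1)$.
Then
\[
 \bP\big(\text{the cycles of $G(\bd)$ are precisely those of $F$}\big)\ge\frac{q}{m^h}\bigg(1-\frac{ab}{qm}\bigg)_+.
\]
\end{lemma}

\begin{proof}
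Every $v\in U$ has $w_v\ge1$, so $h\le S<m$.
The random matching contains $F$ with probability $(m-h)!/m!\ge m^{-h}$.
Condition on this event, delete the edges of $F$, and merge $U$ into a single vertex of degrees $(a,b)$, keeping any loops that arise.
(If $F$ is empty, do nothing.)
The result $G'$ is a configuration model with $m-h$ edges, whose parameter $S$ equals
\[
 S'=S-\sum_{v\in U}w_v+ab\le S-h+ab.
\]
If $G(\bd)$ has a cycle other than those of $F$, then the edges of this cycle outside $F$ form a non-empty closed walk in $G'$, so $G'$ contains a cycle.
By Lemma~\ref{lem:acyclic}, $G'$ is acyclic with probability at least
\[
 \bigg(1-\frac{S'}{m-h}\bigg)_+\ge\frac{(qm-ab)_+}{m-h}\ge q\bigg(1-\frac{ab}{qm}\bigg)_+.\qedhere
\]
\end{proof}

\section{Cycle Counting}\label{sec:counting}

We now prove Theorem~\ref{thm:tv}.
If $S=0$, then $G(\bd)$ is acyclic and $Z=0$, so we assume $S>0$ in this section.

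A \emph{type} is a sequence $c=(c_j)_{j\ge1}$ of non-negative integers whose \emph{size} $h=\sum_j jc_j$ is finite.
A cycle family has type $c$ if it has $c_j$ cycles of length $j$ for each $j$.
Put $z_c:=\prod_j j^{c_j}c_j!$.
Since $\sum_j\rho^j/j=-\log q$, we have
\begin{equation}\label{eq:poisson}
 \bP(Z=c)=\prod_{j\ge1}e^{-\rho^j/j}\frac{(\rho^j/j)^{c_j}}{c_j!}=\frac{q\rho^h}{z_c}.
\end{equation}
Let $\cD$ be the event that the cycles of $G(\bd)$ are pairwise vertex-disjoint.
Every edge of a component lies on a cycle, so on $\cD$ there is no complex component.
Finally, put $T:=\sum_v w_v^2$.

\begin{lemma}\label{lem:type}
For every type $c$ of size $h$, we have $\bP(\cD,\,X=c)\ge(1-\varepsilon_h)\,\bP(Z=c)$, where
\[
 \varepsilon_h:=\binom h2\frac{T}{\rho^2m^2}+\frac1{qm}\bigg(h(h-1)\frac{R^-R^+}{\rho^2}+h\frac{T}{\rho m}\bigg).
\]
\end{lemma}

\begin{proof}
We sum Lemma~\ref{lem:family} over the cycle families of type $c$; the events being summed are disjoint.
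Fix a permutation $\sigma$ of $[h]$ with $c_j$ cycles of length $j$ for each $j$.
To build a family of type $c$, choose distinct vertices $v_1,\dots,v_h$, choose an in-stub and an out-stub at each of them in one of $\prod_i w_{v_i}$ ways, and join the out-stub at $v_i$ to the in-stub at $v_{\sigma(i)}$.
Each family arises exactly $z_c$ times, as we may rotate each cycle and permute the cycles of equal length.
Hence
\begin{equation}\label{eq:sum}
 \bP(\cD,\,X=c)\ge\frac{q\rho^h}{z_c}\sum_{\substack{v_1,\dots,v_h\\ \text{distinct}}}\bigg(\prod_{i=1}^h\frac{w_{v_i}}{S}\bigg)\bigg(1-\frac{ab}{qm}\bigg)_+,
\end{equation}
where $a=\sum_i(d_{v_i}^--1)$ and $b=\sum_i(d_{v_i}^+-1)$.

By~\eqref{eq:poisson}, the factor in front of the sum is $\bP(Z=c)$.
The sum is an expectation over independent random vertices $v_1,\dots,v_h$, each equal to $v$ with probability $w_v/S$.
For these vertices $a,b\ge0$, so the sum is at least
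\[
 1-\sum_{i<j}\bP(v_i=v_j)-\frac{\bE(ab)}{qm}.
\]
For $i\ne j$ we have $\bP(v_i=v_j)=T/S^2$.
On expanding $ab$, each of the $h(h-1)$ terms $(d_{v_i}^--1)(d_{v_j}^+-1)$ with $i\ne j$ has mean $R^-R^+/\rho^2$, by independence.
Each of the $h$ terms with $i=j$ has mean at most $\bE w_{v_i}=T/S$.
As $S=\rho m$, the sum in~\eqref{eq:sum} is at least $1-\varepsilon_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The variable $H:=\sum_j jZ_j$ has mean $\sum_j\rho^j=\rho/q$ and variance $\sum_j j\rho^j=\rho/q^2$.
Thus $Z$ is almost surely a type, $\bE(H(H-1))=2\rho^2/q^2$, and
\[
 \bE\,\varepsilon_H=\frac{2R^-R^+}{mq^3}+\frac{2T}{m^2q^2}.
\]
The first term is at most $2\gamma$.
For the second, the subadditivity of $x\mapsto x^{3/4}$ and the Cauchy--Schwarz inequality give
\[
 T^{3/2}\le\bigg(\sum_v w_v^{3/2}\bigg)^2\le\bigg(\sum_v w_vd_v^-\bigg)\bigg(\sum_v w_vd_v^+\bigg)=m^2(\rho+R^-)(\rho+R^+)\le\gamma\,(mq)^3.
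\]
So $T\le\gamma^{2/3}m^2q^2$, and $\bE\,\varepsilon_H\le\delta$.

Since $\varepsilon_h\ge0$, summing Lemma~\ref{lem:type} over any set $\cA$ of types gives
\[
 \bP(\cD,\,X\in\cA)\ge\bP(Z\in\cA)-\delta.
\]
Taking $\cA$ to be the set of all types shows that $\bP(\cD)\ge1-\delta$, which proves the first claim.
Applying the inequality to an arbitrary $\cA$ and to its complement shows that $|\bP(X\in\cA)-\bP(Z\in\cA)|\le\delta$, which proves the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Complex Components}

The hypotheses give $Q<0$ for large $n$.
By Condition~\ref{cond} we have $m\ge n/2$ and $1+R^\pm\le(1+1/\zeta)R^\pm$, so
\[
 \gamma\le2\bigg(1+\frac1\zeta\bigg)^2\frac{R^-R^+}{nq^3}\to0.
\]
Hence $\delta\to0$, and part~i) follows from Theorem~\ref{thm:tv}.

\subsection{Long Cycles}

For $\alpha>0$, let $N(\alpha)$ be the number of cycles of length at least $\alpha/q$.
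By Theorem~\ref{thm:tv}, $N(\alpha)$ is within total variation distance $\delta$ of a Poisson variable with mean
\[
 \lambda(\alpha):=\sum_{j\ge\alpha/q}\frac{\rho^j}{j}\le\frac q\alpha\sum_{j\ge1}\rho^j\le\frac1\alpha.
\]
In particular $\bP(N(\omega_n)\ge1)\le1/\omega_n+\delta\to0$, which is part~ii).

\subsection{Length of the \texorpdfstring{$k$th}{kth} largest cycle}

Fix $\alpha>0$ and let $q\to0$.
Write $\rho=e^{-t}$ and $L=\lceil\alpha/q\rceil$, so that $L\to\infty$ and $tL\to\alpha$.
The function $e^{-tx}/x$ is decreasing, and its integral over $[L,\infty)$ is $\xi_{tL}$.
Therefore
\[
 \xi_{tL}\le\lambda(\alpha)\le\xi_{tL}+1/L.
\]
So $\lambda(\alpha)\to\xi_\alpha$, and $N(\alpha)$ converges in distribution to a Poisson variable with mean $\xi_\alpha$.
When $\alpha/q>1$ and there is no complex component, $\cC_k\ge\alpha/q$ holds if and only if $N(\alpha)\ge k$.
With part~i), this gives~\eqref{eq:main} and completes the proof. \qed

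\section{Concluding Remarks}\label{sec:concl}

Since Theorem~\ref{thm:tv} controls all cycle lengths together, it also gives the joint limit conjectured in~\cite[Conjecture~5.1]{C}.

\begin{corollary}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate $1$ on $(0,\infty)$, and define $Y_k>0$ by $\xi_{Y_k}=\Gamma_k$.
Under the hypotheses of Theorem~\ref{thm:main}, with $Q\to0$, the sequence $(|Q|\cC_k)_{k\ge1}$ converges in distribution to $(Y_k)_{k\ge1}$ in the product topology.
\end{corollary}

\begin{proof}
Fix $\alpha_1,\dots,\alpha_K>0$.
The sums $\sum_{j\ge\alpha_k/q}Z_j$, for $k\le K$, have the same joint law as the numbers of points $\Gamma_i$ in the intervals $(0,\lambda(\alpha_k)]$.
So by Theorem~\ref{thm:tv} and Section~\ref{sec:proof},
\begin{align*}
 \bP(q\,\cC_k\ge\alpha_k\text{ for all }k\le K)
 &=\bP(N(\alpha_k)\ge k\text{ for all }k\le K)+o(1)\\
 &=\bP(\Gamma_k\le\lambda(\alpha_k)\text{ for all }k\le K)+o(1).
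\end{align*}
Each $\Gamma_k$ has a continuous law, $\lambda(\alpha_k)\to\xi_{\alpha_k}$, and $\Gamma_k\le\xi_{\alpha_k}$ is equivalent to $Y_k\ge\alpha_k$.
Hence the right side tends to $\bP(Y_k\ge\alpha_k\text{ for all }k\le K)$.
\end{proof}

Theorem~\ref{thm:tv} applies equally well away from the critical point.
If $\Delta$ is the largest in- or out-degree and $Q<0$, then $1+R^\pm\le\Delta$, so $\gamma\le\Delta^2/(m|Q|^3)$.
Suppose that $1+Q\to\nu<1$ and $\Delta=o(\sqrt m)$.
Then $\delta\to0$, and the total number of cycles converges in distribution to a Poisson variable with mean $\log\frac1{1-\nu}$.
This is the limit predicted by Cai and Perarnau~\cite[Remark~6.2]{CP}, whose hypotheses imply $\Delta=o(\sqrt m)$.

\end{document}
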